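\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\bc}{\mathbf c}
\newcommand{\bfm}{\mathbf m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}

\begin{document}

\title[Monomial bases for degenerate $SL_n$]{Monomial Bases and Defining Relations for Representations of Degenerate $SL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B10, 14M15; Secondary 13A35, 13P10}
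\keywords{PBW degeneration, Dyck path, monomial basis, Bott--Samelson variety, Frobenius splitting}

\begin{abstract}
Feigin attached a cyclic module of the degenerate Lie algebra
$\mathfrak{sl}_n^a$ to every family of nonnegative integers indexed by
the positive roots. He conjectured that the defining relations and the
Dyck path basis of the PBW graded irreducible modules extend to these
modules. We prove both statements.

The basis theorem holds in greater generality. Choose an arbitrary
positive power of each negative root vector, and take the smallest
Borel-stable ideal of the symmetric algebra that contains these powers.
The monomials satisfying the corresponding Dyck path inequalities form
a basis of the quotient. The dual spaces of all these quotients are
spanned by subsets of a single integral basis of a polynomial ring.
As an application, we obtain a basis of sections for every line bundle
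on the Feigin--Finkelberg resolution of the degenerate flag variety,
and a normal toric degeneration of its Cox ring.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Feigin, Fourier and Littelmann determined the associated graded space
of a finite-dimensional irreducible $\mathfrak{sl}_n$-module for the
Poincar\'e--Birkhoff--Witt (PBW) filtration~\cite{FFL}. They gave its
defining relations and established a monomial basis conjectured by
Vinberg. This space is a module for the \emph{degenerate Lie algebra}
$\mathfrak{sl}_n^a=\fb\ltimes\fa$, where $\fb$ is the upper triangular
Borel subalgebra and $\fa=\mathfrak{sl}_n/\fb$ is an abelian ideal.

The degenerate algebra has further representations. Feigin constructed
a fundamental module $M_\beta$ for every positive root
$\beta$~\cite{Fe}. For nonnegative integers $\bfm=(m_\beta)$, the
product $v_{\bfm}$ of the highest vectors generates a submodule
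$M_{\bfm}\subseteq\bigotimes_\beta M_\beta^{\otimes m_\beta}$. The PBW
graded irreducible modules are those with $\bfm$ supported on the
simple roots. Feigin conjectured that their relations and their basis
extend to all $\bfm$~\cite[Conjectures~4.2 and~4.3]{Fe}.

In~\cite{FFL}, linear independence is proved by writing each basis
exponent as a sum of basis exponents of smaller modules. This is
impossible for general $\bfm$. For $n=4$, the roots $\alpha_2$ and
$\alpha_1+\alpha_2+\alpha_3$ give a module of dimension eleven, but the
exponents of the two fundamental modules have only ten distinct sums
(Example~\ref{ex:eleven}). We construct the dual vectors for one root
at a time and then combine them by a Frobenius splitting.

\subsection*{Relations and bases}
Set $r=n-1$. We identify the positive root $\alpha_i+\cdots+\alpha_j$
with the element $(i,j)$ of $\Phi=\{(i,j):1\le i\le j\le r\}$. Let
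$f_{(i,j)}\in\fa$ be the class of the matrix unit $E_{j+1,i}$. A
\emph{Dyck path} for $\alpha=(a,b)$ is a sequence in $\Phi$ from
$(a,a)$ to $(b,b)$ in which each step increases one coordinate by one.
It stays in the triangle $T_\alpha=\{(i,j):a\le i\le j\le b\}$.
Write $\mathbb N=\mathbb Z_{\ge0}$. For $s\in\mathbb N^\Phi$ and
$\bc\in\mathbb Z^\Phi$ define
\[ \ell_\alpha(s)=\max_\pi\sum_{\beta\in\pi}s_\beta,\qquad
S(\bc)=\{s\in\mathbb N^\Phi:\ell_\alpha(s)\le c_\alpha\text{ for all }\alpha\}, \]
where $\pi$ runs over the Dyck paths for $\alpha$.

The nilradical $\fn$ of $\fb$ acts on $\Sym(\fa)=\mathbb C[f_\beta]$ by
derivations. For $\bc\in\mathbb N^\Phi$, let $I(\bc)$ be the ideal
generated by the spaces $U(\fn)f_\alpha^{c_\alpha+1}$, $\alpha\in\Phi$.
We prove that the monomials $f^s$ with $s\in S(\bc)$ form a basis of
$\Sym(\fa)/I(\bc)$ (Theorem~\ref{thm:ideal}). No relation among the
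bounds $c_\alpha$ is required. For Feigin's modules the bounds are
\begin{equation}\label{eq:bounds}
c(\bfm)_\alpha=\sum_{\beta\in T_\alpha}m_\beta .
\end{equation}
Theorem~\ref{thm:modules} gives the presentation and the basis in the form
\[ M_{\bfm}\simeq\Sym(\fa)/I(\bc(\bfm)),\qquad
M_{\bfm}=\bigoplus_{s\in S(\bc(\bfm))}\mathbb C\,f^sv_{\bfm}. \]

The straightening argument of~\cite{FFL} already shows that these
monomials span. Fourier applied it to another family of bounds, arising
from fusion products~\cite{Fo}. Our contribution is their linear
independence. We do not treat Feigin's conjecture on Pl\"ucker
relations~\cite[Conjecture~4.1]{Fe}.

\subsection*{Minimizing all the degrees at once}
For a polynomial function $F$ on $\fa$, let $d_\alpha(F)$ be its largest
degree on a line whose direction lies in the Borel orbit of $f_\alpha$.
The dual of $\Sym(\fa)/I(\bc)$ is cut out by the inequalities
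$d_\alpha(F)\le c_\alpha$. Fix the lexicographically leading exponent
$s$ of $F$. The least possible value of $d_\alpha(F)$ is then
$\ell_\alpha(s)$, and a product of minors attains it
(Proposition~\ref{prop:one-root}). The product depends on $\alpha$, and
sometimes no product of minors serves for all roots
(Example~\ref{ex:not-product}). Nevertheless, some polynomial $F_s$
with integer coefficients attains all the minima together, over every
field (Theorem~\ref{thm:basis}).

The proof first works in characteristic $p$. We use a Frobenius
splitting $\kappa$ that divides leading exponents by $p$ and satisfies
$d_\alpha(\kappa F)\le d_\alpha(F)/p$ for all $\alpha$. It is defined by
a product of minors with squarefree leading term. Such splittings go
back to Mehta and Ramanathan~\cite{MR}, and Knutson related them to
Gr\"obner bases~\cite{Kn}. Given $F$ and $G$ with the same leading
exponent, we apply an iterate of $\kappa$ to $F^{q-1}G$ for a large
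power $q$ of $p$. This device, together with the return to
characteristic zero through a finite linear system, is due to Fei, who
used it to minimize Newton polytopes in upper Laurent phenomenon
algebras~\cite[Theorem~2.1]{Fei}. Blum and Liu prove the existence of
bases adapted to many valuations in the setting of Calabi--Yau
pairs~\cite{BL}.

\subsection*{The resolution of the degenerate flag variety}
Feigin and Finkelberg resolved the degenerate flag variety by a tower
$R_n$ of $\mathbb P^1$-bundles~\cite{FF}. Cerulli Irelli and Lanini
identified $R_n$ with a Bott--Samelson variety~\cite{CL}. We show that
the $d_\alpha$ measure poles along its boundary divisors
(Proposition~\ref{prop:sections}). A theorem of Lakshmibai, Littelmann
and Magyar~\cite{LLM} then identifies $M_{\bfm}$ with the quotient
above. It also follows that subsets of the $F_s$ give bases of sections
for all line bundles on $R_n$, and that the Cox ring degenerates to a
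normal affine semigroup ring (Corollary~\ref{cor:cox}).

Sections on Bott--Samelson varieties have other parametrizations, by
standard monomials~\cite{LLM} and by generalized string
polytopes~\cite{Fu}. Kiritchenko obtains Minkowski sums of the
polytopes of~\cite{FFL} from a Bott--Samelson resolution of the
classical flag variety~\cite{Ki}.

\section{Degrees along the orbits of root vectors}\label{sec:degrees}

\subsection{The degree attached to a root}

Let $k$ be any field. Over $k$ we take $\fa$ to be the space of
$n\times n$ matrices modulo the upper triangular ones. Its coordinate
ring is $k[z]=k[z_\beta:\beta\in\Phi]$, where the $z_\beta$ are dual to
the $f_\beta$. We abbreviate $z_{(i,j)}$ to $z_{ij}$. The group $N$ of
upper unitriangular matrices acts on $\fa$ by conjugation. For
$\alpha=(a,b)$, $u=(u_a,\ldots,u_b)$ and $w=(w_a,\ldots,w_b)$, set
\[ \xi_\alpha(u,w)=\sum_{(i,j)\in T_\alpha}u_iw_jf_{(i,j)} . \]

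\begin{lemma}\label{lem:orbit}
The orbit $Nf_\alpha$ consists of the vectors $\xi_\alpha(u,w)$ with
$u_a=w_b=1$.
\end{lemma}
\begin{proof}
For $g\in N$, the entry of $gE_{b+1,a}g^{-1}$ in position $(j+1,i)$ is
$g_{j+1,b+1}(g^{-1})_{a,i}$. It vanishes unless $i\ge a$ and $j\le b$.
Thus $gf_\alpha$ has the stated form. Conversely, take
\[ g=1-\sum_{a<i\le b}u_iE_{a,i}+\sum_{a\le j<b}w_jE_{j+1,b+1}. \]
Inverting its leading $b\times b$ block gives $(g^{-1})_{a,i}=u_i$ for
$a\le i\le b$. Hence $gf_\alpha=\xi_\alpha(u,w)$.
\end{proof}

Regard $z,u,w,t$ as indeterminates. The \emph{$\alpha$-degree} of
$F\in k[z]$ is
\[ d_\alpha(F)=\deg_tF\bigl(z+t\,\xi_\alpha(u,w)\bigr),\qquad d_\alpha(0)=-\infty . \]
It is unchanged by extension of $k$. We have
$d_\alpha(FG)=d_\alpha(F)+d_\alpha(G)$ and
$d_\alpha(F+G)\le\max(d_\alpha(F),d_\alpha(G))$.

We need two other descriptions. The coefficient of each power of $t$ is
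homogeneous in $u$ and in $w$, so setting $u_a=w_b=1$ preserves the
degree. For infinite $k$, Lemma~\ref{lem:orbit} therefore gives
\begin{equation}\label{eq:orbit-degree}
d_\alpha(F)=\max_{\xi\in Nf_\alpha}\deg_tF(z+t\xi)
=\max_{g\in N}\deg_{z_\alpha}(F\circ g).
\end{equation}
In particular $d_\alpha(F\circ g)=d_\alpha(F)$ for $g\in N$.

For $e\in\mathbb N^\Phi$, write $|e|=\sum_\beta e_\beta$. The
\emph{Hasse derivative} $\partial^{(e)}$ sends $z^s$ to
$\binom sez^{s-e}$, where
$\binom se=\prod_\beta\binom{s_\beta}{e_\beta}$. The \emph{margins} of
$e$ are its row sums $\sum_je_{(i,j)}$ and its column sums
$\sum_ie_{(i,j)}$. Write $e'\sim e$ if $e'\in\mathbb N^\Phi$ has the
same margins as $e$, and set $\nabla_e=\sum_{e'\sim e}\partial^{(e')}$.
If $e$ is supported in $T_\alpha$, then so is every $e'\sim e$. Grouping
the Taylor expansion of $F(z+t\xi_\alpha(u,w))$ by monomials in $u,w$
gives
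\begin{equation}\label{eq:taylor-degree}
d_\alpha(F)=\max\{|e|:e\in\mathbb N^{T_\alpha},\ \nabla_eF\ne0\}.
\end{equation}

\subsection{The least degree at a given leading exponent}

Order the variables by $z_{ij}>z_{i'j'}$ if $i<i'$, or if $i=i'$ and
$j>j'$. Give $\mathbb Z^\Phi$ the resulting lexicographic order. The
\emph{leading exponent} $\ini(F)$ of a nonzero polynomial is the
largest exponent that occurs in it. We call $F$ \emph{monic} if the
corresponding coefficient is one.

Partially order $\Phi$ by $(i,j)\preceq(i',j')$ if $i\le i'$ and
$j\le j'$. The maximal chains of $T_\alpha$ are the Dyck paths for
$\alpha$. A nonempty antichain has the form
\[ A=\{(i_1,j_1),\ldots,(i_l,j_l)\},\qquad
i_1<\cdots<i_l\le j_l<\cdots<j_1 . \]
Every pair $(i_\mu,j_\nu)$ lies in $\Phi$, so we can form the minor
$\Delta_A=\det(z_{i_\mu j_\nu})_{\mu,\nu}$. It is homogeneous and monic,
with leading term $\prod_{\beta\in A}z_\beta$.

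\begin{lemma}\label{lem:minor}
One has $d_\alpha(\Delta_A)\le1$. If $A\cap T_\alpha=\varnothing$, then
$d_\alpha(\Delta_A)=0$.
\end{lemma}
\begin{proof}
Extend $u$ and $w$ by zero outside $[a,b]$. The substitution defining
$d_\alpha$ adds $t(u_{i_\mu}w_{j_\nu})_{\mu,\nu}$ to the matrix of the
minor. The added matrix has rank at most one, which proves the first
assertion. If it is nonzero, then some $(i_\mu,j_\nu)$ lies in
$T_\alpha$. In that case $a\le i_\mu\le i_l\le j_l\le j_\nu\le b$, so
$(i_l,j_l)\in A\cap T_\alpha$.
\end{proof}

The lower bound in the next proposition is a dual form of the
straightening in~\cite{FFL}. The construction that attains it uses
Mirsky's decomposition into antichains~\cite{Mi}.

\begin{proposition}\label{prop:one-root}
Fix $\alpha\in\Phi$ and $s\in\mathbb N^\Phi$. Every $F\in k[z]$ with
$\ini(F)=s$ satisfies $d_\alpha(F)\ge\ell_\alpha(s)$. Equality holds
for some homogeneous monic $F$ with $\ini(F)=s$.
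\end{proposition}
\begin{proof}
Let $\pi$ be a Dyck path for $\alpha$, and let $e$ agree with $s$ on
$\pi$ and vanish elsewhere. We claim that $e$ is the smallest exponent
with its margins. Suppose the support of $e'\sim e$ contains two
incomparable elements $(i,j)$ and $(i',j')$, with $i<i'\le j'<j$.
Replace one copy of each by $(i,j')$ and $(i',j)$. This preserves the
margins. It decreases $e'$, because $z_{ij}$ is the largest of the four
variables involved. Thus the smallest exponent is supported on a chain.
An exponent supported on a chain is recovered from its margins by
listing its row indices and its column indices in increasing order and
matching the two lists. This proves the claim.

The coefficient of $z^{s-e}$ in $\partial^{(e')}F$ is a multiple of the
coefficient of $z^{s-e+e'}$ in $F$. For $e'\sim e$ with $e'\ne e$ it
vanishes, since $s-e+e'>s$. For $e'=e$ it is the leading coefficient of
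$F$, since $\binom se=1$. Hence $\nabla_eF\ne0$, and
\eqref{eq:taylor-degree} gives
$d_\alpha(F)\ge\sum_{\beta\in\pi}s_\beta$.

To attain the bound, let $s'$ be the restriction of $s$ to $T_\alpha$.
If $s'\ne0$, the $\preceq$-minimal elements of its support form an
antichain $A$. Every maximal chain of the support meets $A$.
Subtracting the indicator function of $A$ therefore lowers
$\ell_\alpha(s')$ by one. By induction, $s'$ is the sum of the
indicator functions of antichains $A_1,\ldots,A_l$ with
$l=\ell_\alpha(s)$. The polynomial
$z^{s-s'}\Delta_{A_1}\cdots\Delta_{A_l}$ is homogeneous and monic with
leading exponent $s$. Its first factor has $\alpha$-degree zero, so its
$\alpha$-degree is at most $l$ by Lemma~\ref{lem:minor}.
\end{proof}

\section{A basis adapted to every root}\label{sec:basis}

\subsection{A Frobenius splitting that divides the degrees}

Let $k$ be algebraically closed of characteristic $p>0$, and let
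$\mathbf1\in\mathbb N^\Phi$ have all entries one. Define
\[ \Tr\Bigl(\sum_s\lambda_sz^s\Bigr)=\sum_s\lambda_{ps+(p-1)\mathbf1}^{1/p}\,z^s . \]
With $dz=\bigwedge_\beta dz_\beta$, the map $G\,dz\mapsto\Tr(G)\,dz$ is
the Cartier operator on top forms. It does not depend on the
coordinates~\cite[\S1.3]{BK}. Since $N$ acts on $\fa$ with determinant
one, we have $\Tr(G\circ g)=\Tr(G)\circ g$ for $g\in N$.

The \emph{hook} of $\alpha=(a,b)$ is
$H_\alpha=\{(i,j)\in T_\alpha:i=a\text{ or }j=b\}$. It has $2(b-a)+1$
elements.

\begin{lemma}\label{lem:trace}
For every $G\in k[z]$ and $\alpha\in\Phi$,
\[ p\,d_\alpha(\Tr G)\le d_\alpha(G)-(p-1)|H_\alpha| . \]
\end{lemma}
\begin{proof}
By \eqref{eq:orbit-degree} and the equivariance of $\Tr$, it suffices
to prove the inequality, for all $G$, with $\deg_{z_\alpha}(\Tr G)$ in
place of $d_\alpha(\Tr G)$. Suppose $z^s$ occurs in $\Tr G$. Then $z^h$
occurs in $G$, where $h=ps+(p-1)\mathbf1$. Define $e$ by
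$e_\alpha=h_\alpha$, by $e_\beta=p-1$ on $H_\alpha\setminus\{\alpha\}$,
and by zero elsewhere. Let $e^\circ$ be $p-1$ on
$T_\alpha\setminus H_\alpha$ and zero elsewhere.

Take $e'\sim e$. Its row sums for $a<i\le b$ and its column sums for
$a\le j<b$ all equal $p-1$. If $e'$ is supported on the hook, these
sums and $|e'|$ determine it, so $e'=e$. Otherwise
$1\le e'_\beta\le p-1$ for some $\beta\in T_\alpha\setminus H_\alpha$.
Then $p$ divides $\binom{p-1+e'_\beta}{p-1}$, and
\[ \partial^{(e^\circ)}\partial^{(e')}
=\binom{e^\circ+e'}{e^\circ}\partial^{(e^\circ+e')}=0 . \]
As $e$ and $e^\circ$ have disjoint supports, it follows that
$\partial^{(e^\circ)}\nabla_eG=\partial^{(e^\circ+e)}G$.

Each factor of $\binom h{e^\circ+e}$ either equals one or has the form
$\binom{ps_\beta+p-1}{p-1}$, which is congruent to one modulo $p$.
Hence $z^{h-e^\circ-e}$ occurs in $\partial^{(e^\circ+e)}G$, and
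$\nabla_eG\ne0$. Now \eqref{eq:taylor-degree} gives
$d_\alpha(G)\ge|e|=ps_\alpha+(p-1)|H_\alpha|$.
\end{proof}

The antichains $\{(i,j)\in\Phi:i+j=l\}$, for $2\le l\le2r$, partition
$\Phi$. Let $\Delta$ be the product of their minors, and set
\[ \kappa(F)=\Tr(\Delta^{p-1}F). \]

\begin{proposition}\label{prop:splitting}
For all $F\in k[z]$ and $\alpha\in\Phi$ one has
$d_\alpha(\kappa F)\le d_\alpha(F)/p$. If $F$ is homogeneous and monic
with leading exponent $ps$, where $s\in\mathbb N^\Phi$, then $\kappa F$
is homogeneous and monic with leading exponent $s$.
\end{proposition}
\begin{proof}
The antichain $i+j=l$ meets $T_\alpha$ only if $2a\le l\le2b$. By
Lemma~\ref{lem:minor}, $d_\alpha(\Delta)\le2(b-a)+1=|H_\alpha|$. The
inequality follows from Lemma~\ref{lem:trace}.

The polynomial $\Delta$ is homogeneous and monic with leading exponent
$\mathbf1$. So $\Delta^{p-1}F$ is homogeneous and monic with leading
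exponent $ps+(p-1)\mathbf1$. If $z^{s'}$ occurs in its trace, then
$ps'+(p-1)\mathbf1$ is one of its exponents. This forces $|s'|=|s|$ and
$s'\le s$. The coefficient at $s'=s$ is one.
\end{proof}

\subsection{Simultaneous minimization}

\begin{theorem}\label{thm:basis}
For each $s\in\mathbb N^\Phi$ there is a homogeneous monic polynomial
$F_s\in\mathbb Z[z]$ with leading exponent $s$ such that, over every
field $k$,
\[ d_\alpha(F_s)=\ell_\alpha(s)\qquad(\alpha\in\Phi). \]
The $F_s$ form a basis of $k[z]$. Every nonzero finite linear
combination satisfies
\begin{equation}\label{eq:max}
d_\alpha\Bigl(\sum_s\lambda_sF_s\Bigr)=\max_{\lambda_s\ne0}\ell_\alpha(s).
\end{equation}
\end{theorem}
\begin{proof}
We first find such a polynomial over $\overline{\mathbb F}_p$, by the
argument of~\cite[Theorem~2.1]{Fei}. Among the homogeneous monic
polynomials with leading exponent $s$, choose $F$ with
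$\sum_\beta d_\beta(F)$ least. Suppose $d_\alpha(F)>\ell_\alpha(s)$ for
some $\alpha$. Proposition~\ref{prop:one-root} gives a homogeneous
monic $G$ with $\ini(G)=s$ and $d_\alpha(G)=\ell_\alpha(s)$. Choose
$q=p^\nu>|s|$ and put $F'=\kappa^\nu(F^{q-1}G)$. By
Proposition~\ref{prop:splitting}, $F'$ is homogeneous and monic with
leading exponent $s$, and
\[ d_\beta(F')\le d_\beta(F)+\frac{d_\beta(G)-d_\beta(F)}q\qquad(\beta\in\Phi). \]
The fraction is less than one for every $\beta$, since both degrees lie
between $0$ and $|s|$. It is negative for $\beta=\alpha$. The degrees
are integers, so $\sum_\beta d_\beta(F')<\sum_\beta d_\beta(F)$. This
contradiction and Proposition~\ref{prop:one-root} show that
$d_\alpha(F)=\ell_\alpha(s)$ for all $\alpha$.

Next we pass to $\mathbb Z$. Let
$\Sigma=\{s'\in\mathbb N^\Phi:|s'|=|s|,\ s'\le s\}$. For a polynomial
supported in this finite set, \eqref{eq:taylor-degree} expresses the
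conditions $d_\alpha\le\ell_\alpha(s)$, $\alpha\in\Phi$, as a finite
homogeneous linear system. Its matrix has integer entries and does not
depend on the field. Over $\overline{\mathbb F}_p$, the leading
exponents of the nonzero solutions are exactly the elements of
\[ \{s'\in\Sigma:\ell_\alpha(s')\le\ell_\alpha(s)\text{ for all }\alpha\}. \]
Indeed, Proposition~\ref{prop:one-root} excludes all other exponents,
and the first paragraph supplies a solution for each of these. The
dimension of the solution space is the size of this set. Thus the rank
of the matrix modulo $p$ does not depend on $p$, and its nonzero
elementary divisors all equal one. The integral solutions therefore
span the solution space over each $\overline{\mathbb F}_p$. Their
coefficients at $z^s$ form an ideal of $\mathbb Z$ that is contained in
no $p\mathbb Z$. So some integral solution $F_s$ has coefficient one at
$z^s$. Over any field it satisfies $d_\alpha(F_s)\le\ell_\alpha(s)$,
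and Proposition~\ref{prop:one-root} gives equality.

In each total degree the $F_s$ are unitriangular with respect to the
monomials, so they form a basis. In \eqref{eq:max} the left side is at
most the right side. For the reverse inequality, let $F$ be the sum and
let $s$ be its largest index with $\lambda_s\ne0$. Then $\ini(F)=s$, so
$d_\alpha(F)\ge\ell_\alpha(s)=d_\alpha(F_s)$. Consequently
$d_\alpha(F-\lambda_sF_s)\le d_\alpha(F)$. Induction on the number of
summands finishes the proof.
\end{proof}

For $\bc\in\mathbb Z^\Phi$, set
\[ \mathcal P(\bc)=\{F\in k[z]:d_\alpha(F)\le c_\alpha\text{ for all }\alpha\}. \]

\begin{corollary}\label{cor:spaces}
The $F_s$ with $s\in S(\bc)$ form a finite basis of $\mathcal P(\bc)$.
The spaces $\mathcal P(\bc)$ generate a distributive lattice under sum
and intersection.
\end{corollary}
\begin{proof}
The basis statement is \eqref{eq:max}. The set $S(\bc)$ is finite
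because $s_\alpha\le\ell_\alpha(s)$. Subspaces spanned by subsets of
one basis generate a distributive lattice.
\end{proof}

\begin{example}\label{ex:not-product}
Let $n=6$ and $z^s=z_{14}z_{25}z_{33}$. Then
$\ell_{(1,4)}(s)=\ell_{(2,5)}(s)=1$. Consider a product of minors
$\Delta_A$ with leading term $z^s$. To have $(1,4)$-degree one, it must
place $(1,4)$ and $(3,3)$ in the same antichain. To have $(2,5)$-degree
one, it must place $(2,5)$ and $(3,3)$ in the same antichain. It cannot
do both, since $(1,4)\prec(2,5)$. The polynomial
\[ \det\begin{pmatrix}z_{13}&z_{14}&0\\ z_{23}&z_{24}&z_{25}\\ z_{33}&z_{34}&z_{35}\end{pmatrix} \]
has leading term $z^s$ and has degree one for both roots. In each case
the substitution adds a matrix of rank one.
\end{example}

\section{Ideals generated by powers of root vectors}\label{sec:ideals}

From now on $k=\mathbb C$. The algebra $\Sym(\fa)$ acts on
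$\mathbb C[z]$, with $f_\beta$ acting as $\partial/\partial z_\beta$.
The pairing $\langle D,F\rangle=(DF)(0)$ is perfect in each total
degree.

\begin{theorem}\label{thm:ideal}
For every $\bc\in\mathbb N^\Phi$ one has
$I(\bc)=\mathcal P(\bc)^\perp$. The monomials $f^s$ with $s\in S(\bc)$
form a basis of $\Sym(\fa)/I(\bc)$.
\end{theorem}
\begin{proof}
The group $N$ and its Lie algebra $\fn$ have the same invariant
subspaces in each $\Sym^d(\fa)$. Hence $U(\fn)f_\alpha^{c_\alpha+1}$ is
spanned by the powers $\xi^{c_\alpha+1}$ with $\xi\in Nf_\alpha$. A
polynomial $F$ is orthogonal to an ideal precisely when every generator
of the ideal annihilates $F$. Moreover, $\xi^{c_\alpha+1}F=0$ precisely
when $\deg_tF(z+t\xi)\le c_\alpha$. By \eqref{eq:orbit-degree},
$I(\bc)^\perp=\mathcal P(\bc)$. Since $I(\bc)$ is homogeneous, it
follows that $I(\bc)=\mathcal P(\bc)^\perp$.

The quotient is thus dual to $\mathcal P(\bc)$, which has the basis of
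Corollary~\ref{cor:spaces}. We have $\langle f^s,F_{s'}\rangle=0$ for
$s>s'$ and $\langle f^s,F_s\rangle=\prod_\beta s_\beta!$. So the matrix
of pairings indexed by $S(\bc)$ is invertible.
\end{proof}

We can write the relations explicitly. For $e\in\mathbb N^\Phi$, put
\[ \rho_e=\sum_{e'\sim e}\ \prod_{\beta}\frac{f_\beta^{e'_\beta}}{e'_\beta!}. \]
Order the monomials of $\Sym(\fa)$ first by total degree and then by
the opposite of our lexicographic order. This is a monomial order.

\begin{corollary}\label{cor:groebner}
Let $\alpha$ range over $\Phi$, and let $e$ range over the exponents
with $|e|=c_\alpha+1$ that are supported on a Dyck path for $\alpha$.
The corresponding $\rho_e$ form a Gr\"obner basis of $I(\bc)$.
\end{corollary}
\begin{proof}
The element $\rho_e$ acts as $\nabla_e$. It annihilates
$\mathcal P(\bc)$ by \eqref{eq:taylor-degree}, so it lies in $I(\bc)$.
Its largest monomial is $f^e$, by the claim in the proof of
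Proposition~\ref{prop:one-root}. A monomial $f^s$ is divisible by none
of these $f^e$ exactly when $s\in S(\bc)$. Such monomials are
independent modulo $I(\bc)$ by Theorem~\ref{thm:ideal}.
\end{proof}

\section{The modules and the resolution of the degenerate flag variety}
\label{sec:modules}

\subsection{Matrix coefficients}

Let $\epsilon_1,\ldots,\epsilon_n$ be the standard basis of
$\mathbb C^n$, and let $\mathbb C^i$ be the span of the first $i$
vectors. For $\beta=(i,j)\in\Phi$, set
$W_\beta=\mathbb C^i\oplus(\mathbb C^n/\mathbb C^j)$. The algebra $\fb$
acts on each summand. An element of $\fa$ induces a map from the first
summand to the second, and we let it act by zero on the second. Feigin's
fundamental module is $M_\beta=\bigwedge^iW_\beta$, with highest vector
$v_\beta=\epsilon_1\wedge\cdots\wedge\epsilon_i$. For
$\bfm\in\mathbb N^\Phi$, the vector
$v_{\bfm}=\bigotimes_\beta v_\beta^{\otimes m_\beta}$ spans a
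$\fb$-stable line. Hence $M_{\bfm}=\Sym(\fa)v_{\bfm}$.

For $z\in\fa$ we have
\[ \exp(z)v_\beta=\bigwedge_{i'\le i}\Bigl(\epsilon_{i'}+\sum_{j'\ge j}z_{i'j'}\epsilon_{j'+1}\Bigr). \]
Up to sign, its coordinates are the minors of all sizes of the matrix
$(z_{i'j'})_{i'\le i,\,j'\ge j}$, including the empty minor $1$. Let
$\mathcal E_\beta\subset\mathbb C[z]$ be their span. Let
$\mathcal E_{\bfm}$ be the span of the products having $m_\beta$
factors from $\mathcal E_\beta$ for each $\beta$. Then
$\mathcal E_{\bfm}$ consists of the functions $\eta(\exp(z)v_{\bfm})$,
where $\eta$ is a linear form on the tensor product. For
$D\in\Sym(\fa)$ we have
$\eta(Dv_{\bfm})=\langle D,\eta(\exp(z)v_{\bfm})\rangle$. Therefore
\begin{equation}\label{eq:annihilator}
\{D\in\Sym(\fa):Dv_{\bfm}=0\}=\mathcal E_{\bfm}^\perp .
\end{equation}
It remains to compare $\mathcal E_{\bfm}$ with $\mathcal P(\bc(\bfm))$.

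\subsection{Sections of line bundles}

We recall the Bott--Samelson description of $R_n$~\cite{FF,CL}. Give
$\mathbb C^{2r}$ the ordered basis $y_1,\ldots,y_r,x_1,\ldots,x_r$.
Write $X_i=\langle x_1,\ldots,x_i\rangle$ and
$Y_j=\langle y_1,\ldots,y_{j-1}\rangle$. The subspaces $V_{0,j}=Y_j$
and $V_{i,r+1}=X_i+Y_{r+1}$ form the standard flag. Let $R_n$ be the
variety of families of subspaces $(V_{i,j})_{(i,j)\in\Phi}$ with
\[ \dim V_{i,j}=i+j-1,\qquad V_{i-1,j}\subset V_{i,j}\subset V_{i,j+1}. \]
List $\Phi$ in order of decreasing $j-i$. Starting from the standard
flag, step $(i,j)$ replaces the member $V_{i-1,j+1}$ of the current
flag by any subspace $V_{i,j}$ between its two neighbors. Thus $R_n$ is
the Bott--Samelson variety of $GL_{2r}$ for the word with letters
$i+j-1$. It is a tower of $\mathbb P^1$-bundles of dimension $|\Phi|$.
For $\beta=(i,j)$, the equation $V_{i,j}=V_{i-1,j+1}$ defines an
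irreducible divisor $D_\beta$.

The complement of these divisors is identified with $\fa$ by
\[ V_{i,j}(z)=Y_j+\Bigl\langle x_{i'}+\sum_{j'\ge j}z_{i'j'}y_{j'}:i'\le i\Bigr\rangle . \]
Indeed, at step $(i,j)$ the plane $V_{i,j+1}/V_{i-1,j}$ has basis $y_j$
and $x_i+\sum_{j'>j}z_{ij'}y_{j'}$. The line spanned by $y_j$ gives
$D_{(i,j)}$, and $z_{ij}$ is an affine coordinate on the set of
remaining lines.

The line bundles $L_{(i,j)}=(\det V_{i,j})^{-1}$ form a basis of
$\Pic(R_n)$, since each has degree one on the fibers of its own step.
The bundle $L_\beta$ is generated by the Pl\"ucker coordinates of
$V_\beta$. Let $\sigma_\beta$ be the coordinate belonging to the
subspace $X_i+Y_j$. It has no zeros on $\fa$, and the ratios of the
Pl\"ucker coordinates to $\sigma_\beta$ span $\mathcal E_\beta$. For
$\bfm\in\mathbb Z^\Phi$, write
$L_{\bfm}=\bigotimes_\beta L_\beta^{m_\beta}$ and
$\sigma_{\bfm}=\prod_\beta\sigma_\beta^{m_\beta}$, and define
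$\bc(\bfm)$ by \eqref{eq:bounds}.

\begin{proposition}\label{prop:sections}
For every $\bfm\in\mathbb Z^\Phi$,
\[ H^0(R_n,L_{\bfm})=\mathcal P(\bc(\bfm))\,\sigma_{\bfm}. \]
\end{proposition}
\begin{proof}
Fix $\alpha=(a,b)$. By an \emph{$\alpha$-line} we mean a map
$\gamma(t)=z+t\xi$ with $z\in\fa$ and $\xi\in Nf_\alpha$, extended to a
morphism $\mathbb P^1\to R_n$. If $\beta\notin T_\alpha$, the elements
of $\mathcal E_\beta$ involve no variable indexed by $T_\alpha$, so
they are constant along $\gamma$. If $\beta\in T_\alpha$, they have
degree at most one in $t$ by Lemma~\ref{lem:minor}, and
$z_\alpha\in\mathcal E_\beta$ has degree one. Since the Pl\"ucker
coordinates generate $L_\beta$, the order of $\gamma^*\sigma_\beta$ at
infinity is zero in the first case and one in the second. For
$F\in\mathbb C[z]$ we obtain
\begin{equation}\label{eq:order}
\operatorname{ord}_\infty\gamma^*(F\sigma_{\bfm})=c(\bfm)_\alpha-\deg_tF(\gamma(t)).
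\end{equation}
Every global section has the form $F\sigma_{\bfm}$. By \eqref{eq:order}
and \eqref{eq:orbit-degree}, it satisfies $F\in\mathcal P(\bc(\bfm))$.

For the converse we show that the endpoints $\gamma(\infty)$ contain a
dense subset of $D_\alpha$. Let $N'\subset GL_{2r}$ be the unipotent
radical of the stabilizer of the standard flag. It acts on $R_n$ and
preserves $D_\alpha$. For any linear map $z:X_r\to Y_{r+1}$, write
$z(x_i)=\sum_jz_{ij}y_j$. The subspaces $Y_j+(1+z)X_i$ with $i\le j$
depend only on the entries indexed by $\Phi$, and they are the
$V_{i,j}(z)$ above. An element $g\in N'$ has unitriangular blocks $g_1$
on $X_r$ and $g_2$ on $Y_{r+1}$, and a block $g_3:X_r\to Y_{r+1}$. It
acts by $z\mapsto(g_3+g_2z)g_1^{-1}$. The vector $f_\alpha$ corresponds
to the elementary map $x_a\mapsto y_b$. The entries of
$g_2f_\alpha g_1^{-1}$ are therefore products $u_iw_j$, with
$u_a=w_b=1$, $u_i=0$ for $i<a$, and $w_j=0$ for $j>b$. By
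Lemma~\ref{lem:orbit}, $g$ carries the line $t\mapsto tf_\alpha$ to an
$\alpha$-line.

Let $o$ be the endpoint of $t\mapsto tf_\alpha$. For
$(i,j)\notin T_\alpha$ we have $V_{i,j}(o)=X_i+Y_j$. For
$(i,j)\in T_\alpha$, the space $V_{i,j}(o)$ is obtained from $X_i+Y_j$
by replacing the basis vector $x_a$ with $y_b$. In particular
$V_{a,b}(o)=X_{a-1}+Y_{b+1}$, so $o\in D_\alpha$. All these spaces are
coordinate subspaces. Hence $\dim N'o$ is the number of elementary maps
in the Lie algebra of $N'$ that fail to preserve at least one of them.
For each $\beta\ne\alpha$, the following map fails to preserve
$V_\beta(o)$:
\[ \begin{cases}
x_i\mapsto y_j&\text{if }\beta=(i,j)\notin H_\alpha,\\
x_i\mapsto x_a&\text{if }\beta=(i,b),\ a<i\le b,\\
y_b\mapsto y_j&\text{if }\beta=(a,j),\ a\le j<b.
\end{cases} \]
These $|\Phi|-1$ maps are distinct. Thus $N'o$ is dense in $D_\alpha$,
and it consists of endpoints of $\alpha$-lines.

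Now let $0\ne F\in\mathcal P(\bc(\bfm))$. If $F\sigma_{\bfm}$ had a pole
along $D_\alpha$, its inverse would be regular and zero at every point
of a dense open subset of $D_\alpha$. Along an $\alpha$-line ending in
this subset, the order in \eqref{eq:order} would be negative. This is
excluded by $d_\alpha(F)\le c(\bfm)_\alpha$. So $F\sigma_{\bfm}$ has no
pole on the smooth variety $R_n$ and is a global section.
\end{proof}

\subsection{The defining relations and the monomial basis}

We use the following consequence of the standard monomial theory of
Lakshmibai, Littelmann and Magyar~\cite{LLM}. Embed a Bott--Samelson
variety $Z$ of a general linear group in the product of Grassmannians
$\prod_\nu\operatorname{Gr}_\nu$, with one factor for each letter of
its word. For nonnegative integers $m_\nu$, the restriction map
\begin{equation}\label{eq:llm}
\bigotimes_\nu H^0(\operatorname{Gr}_\nu,\mathcal O(m_\nu))
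\longrightarrow H^0\bigl(Z,\mathcal O(m_1,m_2,\ldots)|_Z\bigr)
\end{equation}
is surjective. Equivalently, products of Pl\"ucker coordinates span the
target.

\begin{theorem}\label{thm:modules}
For every $\bfm\in\mathbb N^\Phi$, the map $D\mapsto Dv_{\bfm}$ induces
an isomorphism
\[ \Sym(\fa)/I(\bc(\bfm))\xrightarrow{\ \sim\ }M_{\bfm}. \]
The vectors $f^sv_{\bfm}$ with $s\in S(\bc(\bfm))$ form a basis of
$M_{\bfm}$.
\end{theorem}
\begin{proof}
By \eqref{eq:llm}, $H^0(R_n,L_{\bfm})=\mathcal E_{\bfm}\sigma_{\bfm}$.
Proposition~\ref{prop:sections} then gives
$\mathcal E_{\bfm}=\mathcal P(\bc(\bfm))$. By \eqref{eq:annihilator},
the annihilator of $v_{\bfm}$ is $\mathcal P(\bc(\bfm))^\perp$. Both
assertions now follow from Theorem~\ref{thm:ideal}.
\end{proof}

The vector $v_{\bfm}$ has weight
$\lambda=\sum_{(i,j)}m_{(i,j)}\omega_i$, where the $\omega_i$ are the
fundamental weights. The theorem says that $M_{\bfm}$ is the
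$\mathfrak{sl}_n^a$-module generated by a vector $v$ of weight
$\lambda$ subject only to
\[ \fn v=0,\qquad f_\alpha^{\,c(\bfm)_\alpha+1}v=0\quad(\alpha\in\Phi). \]
Indeed, the first relation alone gives $\Sym(\fa)$, and the remaining
vectors generate the submodule $I(\bc(\bfm))$. With $q$ recording the
total degree, the graded character of $M_{\bfm}$ is
$\sum_{s\in S(\bc(\bfm))}q^{|s|}\exp(\lambda-\sum_\beta s_\beta\beta)$.

\begin{example}\label{ex:eleven}
Let $n=4$ and $m_{(2,2)}=m_{(1,3)}=1$, with the other entries zero. The
set $S(\bc(\bfm))$ is given by $s_{11}=s_{33}=0$ and
\[ s_{12}+s_{22}\le1,\qquad s_{22}+s_{23}\le1,\qquad s_{12}+s_{13}+s_{23}\le2 . \]
It has eleven elements. The space $\mathcal E_{(1,3)}$ has basis
$1,z_{13}$. The space $\mathcal E_{(2,2)}$ has basis
$1,z_{12},z_{13},z_{22},z_{23}$ and
$\delta=z_{13}z_{22}-z_{12}z_{23}$. The twelve products have ten
distinct leading terms. The eleventh leading term arises by
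cancellation, in $z_{13}\cdot z_{22}-1\cdot\delta=z_{12}z_{23}$.
\end{example}

\subsection{A toric degeneration of the Cox ring}

The map $\bfm\mapsto\bc(\bfm)$ is a unitriangular automorphism of
$\mathbb Z^\Phi$, and $\mathcal P(\bc)=0$ if some $c_\alpha$ is
negative. With new variables $\tau_\alpha$,
Proposition~\ref{prop:sections} identifies the \emph{Cox ring}
$\bigoplus_{\bfm}H^0(R_n,L_{\bfm})$ with the subalgebra
$\bigoplus_{\bc\in\mathbb N^\Phi}\mathcal P(\bc)\tau^{\bc}$ of
$\mathbb C[z,\tau]$. Let $\mathcal C$ be the rational polyhedral cone of
real pairs $(s,\bc)$ with $s\ge0$ and
$\sum_{\beta\in\pi}s_\beta\le c_\alpha$ for every $\alpha$ and every
Dyck path $\pi$ for $\alpha$.

\begin{corollary}\label{cor:cox}
The elements $F_s\tau^{\bc}$, indexed by the lattice points of
$\mathcal C$, form a basis of the Cox ring of $R_n$. This ring has a
flat degeneration to the normal affine semigroup ring of $\mathcal C$.
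For each ample $L_{\bfm}$, the variety $R_n$ has a flat degeneration to
the normal toric variety of the rational polytope
$\{s:(s,\bc(\bfm))\in\mathcal C\}$.
\end{corollary}
\begin{proof}
The basis is given by Corollary~\ref{cor:spaces}. Order the monomials
$z^s\tau^{\bc}$ lexicographically, first by $\bc$ and then by $s$. The
leading terms of the elements of the Cox ring span the semigroup ring
of the lattice points of $\mathcal C$. This semigroup is saturated, and
it is finitely generated by Gordan's lemma. A subalgebra of a
polynomial ring whose leading terms span a finitely generated algebra
degenerates flatly to that algebra~\cite[\S2]{CHV}. The same argument
applies to the graded subalgebra
$\bigoplus_{l\ge0}\mathcal P(l\bc(\bfm))\tau^{l\bc(\bfm)}$. When
$L_{\bfm}$ is ample, taking $\operatorname{Proj}$ gives the last
assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL}
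H.~Blum and Y.~Liu, \emph{Valuative independence for Calabi--Yau
varieties}, arXiv:2604.27890.

\bibitem{BK}
M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry
and representation theory}, Progress in Mathematics, vol.~231,
Birkh\"auser, Boston, 2005.

\bibitem{CL}
G.~Cerulli Irelli and M.~Lanini, \emph{Degenerate flag varieties of
type A and C are Schubert varieties}, Int. Math. Res. Not. IMRN (2015),
no.~15, 6353--6374.

\bibitem{CHV}
A.~Conca, J.~Herzog, and G.~Valla, \emph{Sagbi bases with applications
to blow-up algebras}, J. Reine Angew. Math. \textbf{474} (1996),
113--138.

\bibitem{Fei}
J.~Fei, \emph{Theta functions and intrinsic mirrors of Laurent
phenomenon algebras}, arXiv:2611.32571.

\bibitem{Fe}
E.~Feigin, \emph{Degenerate $SL_n$: representations and flag
varieties}, arXiv:1202.5848.

\bibitem{FF}
E.~Feigin and M.~Finkelberg, \emph{Degenerate flag varieties of type A:
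Frobenius splitting and BW theorem}, Math. Z. \textbf{275} (2013),
55--77.

\bibitem{FFL}
E.~Feigin, G.~Fourier, and P.~Littelmann, \emph{PBW filtration and
bases for irreducible modules in type $A_n$}, Transform. Groups
\textbf{16} (2011), 71--89.

\bibitem{Fo}
G.~Fourier, \emph{New homogeneous ideals for current algebras:
filtrations, fusion products and Pieri rules}, Mosc. Math. J.
\textbf{15} (2015), 49--72.

\bibitem{Fu}
N.~Fujita, \emph{Newton--Okounkov bodies for Bott--Samelson varieties
and string polytopes for generalized Demazure crystals}, J. Algebra
\textbf{515} (2018), 408--447.

\bibitem{Ki}
V.~Kiritchenko, \emph{Newton--Okounkov polytopes of Bott--Samelson
varieties as Minkowski sums}, arXiv:1801.00334.

\bibitem{Kn}
A.~Knutson, \emph{Frobenius splitting, point-counting, and
degeneration}, arXiv:0911.4941.

\bibitem{LLM}
V.~Lakshmibai, P.~Littelmann, and P.~Magyar, \emph{Standard monomial
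theory for Bott--Samelson varieties}, Compositio Math. \textbf{130}
(2002), 293--318.

\bibitem{MR}
V.~B. Mehta and A.~Ramanathan, \emph{Frobenius splitting and cohomology
vanishing for Schubert varieties}, Ann. of Math. (2) \textbf{122}
(1985), 27--40.

\bibitem{Mi}
L.~Mirsky, \emph{A dual of Dilworth's decomposition theorem}, Amer.
Math. Monthly \textbf{78} (1971), 876--877.

\end{thebibliography}

\end{document}
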